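\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QCL}{\textup{QCL}}
\newcommand{\Ker}{\textup{Ker}}

\begin{document}

\title[Quasi-canonical lifts and modular parameterizations]
{Quasi-canonical lifts and modular parameterizations:\\
a short proof of the Buium--Miller theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G07, 11G18, 14G22}

\begin{abstract}
Buium and Miller proved a finiteness theorem for the quasi-canonical lift points of $X_1(N)$, over a ramified $p$-adic ring, which a modular parameterization sends into a coset of the kernel of a partial $\delta$-character. We give a short proof that makes no use of $\delta$-modular forms. A quasi-canonical lift is linked to its Frobenius conjugates by isogenies of bounded degree, and the theorem follows from this by a dimension count. The argument applies to the whole modular curve and to all $\delta$-functions, of any order. A small addition gives a bound independent of the coset.
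\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $R$ be the ring of Witt vectors of $\overline{\mathbb F}_p$ and let $\Theta$ be a surjective morphism from the modular curve $X_1(N)$ to an elliptic curve $E$. Buium and Poonen \cite{BP09} showed that a finite rank subgroup of $E(R)$ contains the images of only finitely many canonical lift points. Their tools were the $\delta$-characters of \cite{Bu95}. These are homomorphisms $E(R)\rightarrow R$ given locally by power series in the coordinates and their iterated Fermat quotients.

Buium and Miller \cite{BM23} passed to a ramified extension $R_{\pi}$ of $R$, equipped with several lifts of Frobenius, and introduced partial $\delta$-characters $\psi:E(R_{\pi})\rightarrow R_{\pi}$. Their main theorem concerns the set $\QCL\subset X_1(N)(R_{\pi})$ of {\bf quasi-canonical lift points}, whose elliptic curves have ordinary reduction and a root of unity as Serre--Tate parameter. Our purpose is to give a short proof of that theorem, in the following form.

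\begin{maintheorem}\label{main}
Let $E$ be an elliptic curve over $R_{\pi}$, let $\Theta:X_1(N)\rightarrow E$ be a morphism over $R_{\pi}$, and let $\psi:E(R_{\pi})\rightarrow R_{\pi}$ be the homomorphism induced by a partial $\delta$-character of any order. Then there are only finitely many cosets $C$ of $\Ker(\psi)$ in $E(R_{\pi})$ for which $\QCL\cap \Theta^{-1}(C)$ is infinite.
\end{maintheorem}

In \cite[Thm.~1]{BM23} this is stated for a particular character $\psi_{1,2}$ of order $1$, with $X_1(N)$ replaced by a suitable open subset. In \cite[Sec.~7.10]{BM23} it is proved, on such an open subset, for all characters of order $\leq 1$. Theorem \ref{main} contains both statements.

\subsection{Background}
The method of \cite{BP09} is to find an arithmetic differential equation of order $1$ satisfied by the canonical lifts, and to use it to reduce $\psi\circ\Theta$ to a function on a curve. The proof in \cite{BM23}, which is the only one we know of, follows this plan in four steps. Partial $\delta$-modular forms are constructed from relative jet spaces. They are shown to vanish at quasi-canonical lifts, by means of their Serre--Tate expansions and $\delta$-overconvergence. They are then shown to cut out a finite cover of an open part of the modular curve. A version of Strassman's theorem for curves finishes the argument.

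We keep the idea of reducing to a curve, but we obtain the curve from the classical modular polynomials. That a canonical lift is isogenous to its Frobenius conjugate goes back to Deuring and Serre--Tate. Scanlon \cite{Sc06} used this relation as a difference equation in his work on the Andr\'e--Oort conjecture. The device of multiplying by an integer that kills the torsion allowed by bounded ramification also appears there. For the behavior of quasi-canonical lifts under Hecke correspondences see \cite{GK21, HMR20}. Dogra and Saha \cite{DS26} view jet spaces rigid analytically, inside products of Frobenius conjugates, in order to study unlikely intersections in abelian varieties. The passage from $\delta$'s to $\phi$'s below is an elementary form of that point of view.

\subsection{Framework of this paper}
A $\delta$-function is an analytic function of a point and of finitely many of its Frobenius conjugates. For a quasi-canonical lift these conjugates are tied to the point by modular equations. The level of the equations is bounded, because $R_{\pi}$ contains only finitely many $p$-power roots of unity. So on $\QCL$ a $\delta$-function comes from an analytic function on an affinoid curve. Such a function takes a value infinitely often only if it is equal to that value on an irreducible component.

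None of the four steps above is needed, and no result of \cite{BM23} is used. The character $\psi$ is a datum of the theorem, and it enters only through the definition of a $\delta$-character. Apart from basic commutative algebra, our inputs are the Serre--Tate criterion for lifting homomorphisms and the existence of modular polynomials. The table compares the three settings.

\medskip

\begin{center}
\begin{tabular}{|c|c|c|c|} \hline
reference & base ring & equations for the special points & order of $\psi$\\ \hline
\cite{BP09} & $R$ & a $\delta$-modular form & $\leq 2$\\ \hline
\cite{BM23} & $R_{\pi}$ & partial $\delta$-modular forms & $1$\\ \hline
This paper & $R_{\pi}$ & modular polynomials & any\\ \hline
\end{tabular}
\end{center}

\medskip

\subsection{Terminology}
We fix a prime $p$ and put $k=\overline{\mathbb F}_p$ and $R=W(k)$. We let $K_{\pi}$ be a finite extension of $R[1/p]$, with valuation ring $R_{\pi}$ and uniformizer $\pi$. We also fix automorphisms $\phi_1,\ldots,\phi_n$ of $R_{\pi}$, each inducing the $p$-power map on $k$, and we extend them to $K_{\pi}$. This includes the setting of \cite{BM23}.

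The $\pi$-adic completion of a polynomial ring $R_{\pi}[z]$ in finitely many variables is written $R_{\pi}[z]^{\wedge}$. Its elements are called {\bf restricted power series}, and they can be evaluated at tuples of elements of $R_{\pi}$. The integer $N\geq 4$ is prime to $p$, and $Y=Y_1(N)$ is the complement of the cusps in $X_1(N)$ over $R_{\pi}$. The $j$-invariant is a finite morphism $j:Y\rightarrow \mathbb A^1$. By definition $\QCL\subset Y(R_{\pi})$.

\subsection{Main results}
The group law of $E$ plays no role in the proof. We deduce Theorem \ref{main} from the following statement about the $\delta$-functions of Definition \ref{deltafun}.

\begin{theorem}\label{general}
Let $f:Y(R_{\pi})\rightarrow R_{\pi}$ be a $\delta$-function. Then $\QCL\cap f^{-1}(c)$ is finite for all but finitely many $c\in R_{\pi}$.
\end{theorem}

Buium and Miller remark that a uniform Strassman theorem for curves would give a uniform version of their result. Our set-up yields such a version with little extra work.

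\begin{theorem}\label{uniform}
For $f$ as above there is an integer $b$ such that $\QCL\cap f^{-1}(c)$ has at most $b$ elements for all but finitely many $c\in R_{\pi}$. In particular the finite sets $\QCL\cap\Theta^{-1}(C)$ in Theorem \ref{main} have cardinality bounded independently of $C$.
\end{theorem}

\subsection{Leitfaden}
Section \ref{secdelta} recalls the definition of $\delta$-functions. Section \ref{secqcl} shows that the $\delta$-derivatives of the coordinates of quasi-canonical lifts are pairwise algebraically dependent. Section \ref{secfin} contains the dimension count and the proofs of Theorems \ref{general} and \ref{main}. Its last subsection, which is not needed for these two theorems, proves Theorem \ref{uniform}.

\section{Partial $\delta$-functions}\label{secdelta}

For $\alpha\in R_{\pi}$ put
$$\delta_i\alpha=\frac{\phi_i\alpha-\alpha^p}{\pi}\in R_{\pi}.$$
Let $\mathbb M_n^r$ be the finite set of words of length $\leq r$ in the letters $1,\ldots,n$. For a word $\mu=i_1\ldots i_s$, of length $|\mu|=s$, write $\phi_{\mu}=\phi_{i_1}\circ\cdots\circ\phi_{i_s}$ and $\delta_{\mu}=\delta_{i_1}\circ\cdots\circ\delta_{i_s}$. The empty word is denoted by $0$, and $\phi_0=\delta_0$ is the identity. The following notion is due to Buium \cite{Bu95} when $n=1$.

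\begin{definition}\label{deltafun}
Let $X$ be a scheme of finite type over $R_{\pi}$. A map $f:X(R_{\pi})\rightarrow R_{\pi}$ is a {\bf $\delta$-function} of order $\leq r$ if $X$ is covered by affine open sets $U$, for each of which there are $w_1,\ldots,w_d\in\mathcal O(U)$ and a restricted power series $G$ in variables indexed by $\mathbb M_n^r\times\{1,\ldots,d\}$ such that
\begin{equation}\label{local}
f(Q)=G\big((\delta_{\mu}(w_a(Q)))_{\mu,a}\big)\quad\text{for all } Q\in U(R_{\pi}).
\end{equation}
\end{definition}

\begin{remark}\label{formal}\

1) Finitely many of the $U$ cover $X$. Since $R_{\pi}$ is local, the corresponding sets $U(R_{\pi})$ cover $X(R_{\pi})$.

2) If $\Theta:X'\rightarrow X$ is a morphism of such schemes then $f\circ\Theta$ is a $\delta$-function on $X'$. On an affine open subset of $\Theta^{-1}(U)$ one uses the functions $w_a\circ\Theta$ and the same $G$.

3) A {\bf partial $\delta$-character} of $E$ is a homomorphism from a jet space of $E$ to $\widehat{\mathbb G}_a$; cf.\ \cite[Secs.~2.5 and 3.1]{BM23}. Over an affine open set with coordinates $w_a$, the ring of functions on the jet space is defined as a quotient of the ring of restricted power series in symbols $\delta_{\mu}w_a$. Such functions act on points by the substitution (\ref{local}). So the induced homomorphism $\psi:E(R_{\pi})\rightarrow R_{\pi}$ is a $\delta$-function by definition.
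\end{remark}

\begin{lemma}\label{ghost}
For every word $\mu$ there is a polynomial $D_{\mu}$ over $K_{\pi}$, in variables $x_{\nu}$ with $|\nu|\leq|\mu|$, such that $\delta_{\mu}\alpha=D_{\mu}((\phi_{\nu}\alpha)_{\nu})$ for all $\alpha\in R_{\pi}$.
\end{lemma}

\begin{proof}
Take $D_0=x_0$ and $D_{i\mu}=\pi^{-1}\big(D_{\mu}^{\phi_i}((x_{i\nu})_{\nu})-D_{\mu}^p\big)$, where the superscript $\phi_i$ means that $\phi_i$ is applied to the coefficients.
\end{proof}

\section{Quasi-canonical lifts}\label{secqcl}

\subsection{Isogenies to Frobenius conjugates}
We recall what we need from Serre--Tate theory \cite[Thm.~2.1]{Ka81}. An elliptic curve $A$ over $R_{\pi}$ with ordinary reduction $A_0$ has a canonical $\mathbb Z_p$-bilinear pairing
$$q_A:T_pA_0(k)\times T_p\check A_0(k)\rightarrow 1+\pi R_{\pi},$$
where $\check A_0$ is the dual of $A_0$. Both Tate modules are free of rank $1$, and the value of $q_A$ on a pair of generators is the {\bf Serre--Tate parameter} of $A$. If $A'$ is a second such curve, then a homomorphism $u:A_0\rightarrow A'_0$ lifts to a homomorphism $A\rightarrow A'$ if and only if
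\begin{equation}\label{ST}
q_A(x,\check u y)=q_{A'}(ux,y)\quad\text{for all } x\in T_pA_0(k),\ y\in T_p\check A'_0(k).
\end{equation}
(The reference works over Artin rings. The lifts modulo the powers of $\pi$ are unique, hence compatible, and they algebraize by \cite[Thm.~5.4.1]{EGA}.)

The field $K_{\pi}$ has finite absolute ramification index, so its $p$-power roots of unity form a finite group. Let $p^m$ be the order of this group. Every root of unity in $1+\pi R_{\pi}$ has $p$-power order. Hence $q_A^{p^m}=1$ whenever $A$ is a quasi-canonical lift.

\begin{lemma}\label{isogeny}
Let $A/R_{\pi}$ be a quasi-canonical lift, let $\mu$ be a word of length $s$, and let $A'$ be the base change of $A$ along $\phi_{\mu}$. Then there is an isogeny $A\rightarrow A'$ of degree $p^{2m+s}$.
\end{lemma}

\begin{proof}
By transport of structure, the values of $q_{A'}$ are the images under $\phi_{\mu}$ of the values of $q_A$. So $q_A^{p^m}=1$ and $q_{A'}^{p^m}=1$. The reduction of $A'$ is $A_0^{(p^s)}$. Let $F:A_0\rightarrow A_0^{(p^s)}$ be the relative Frobenius and put $u=p^mF$. By bilinearity both sides of (\ref{ST}) equal $1$. Hence $u$ lifts, and the lift has degree $\deg u=p^{2m+s}$.
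\end{proof}

\subsection{Modular equations}
For each $l\geq 1$ the classical modular polynomial $M_l\in\mathbb Z[x,y]$ is monic in $y$. It satisfies $M_l(j(A),j(A'))=0$ whenever $A\rightarrow A'$ is a cyclic isogeny of degree $l$ between elliptic curves in characteristic $0$; cf.\ \cite[Ch.~5, \S\S 2--3]{La87}. Fix $r\geq 0$ and put
$$M=\prod_{i=0}^{2m+r}M_{p^i}.$$

\begin{corollary}\label{modeq}
We have $M\big(j(Q),\phi_{\mu}(j(Q))\big)=0$ for all $Q\in\QCL$ and $\mu\in\mathbb M_n^r$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{isogeny} to the curve $A$ attached to $Q$, and note that $j(A')=\phi_{\mu}(j(A))$. On generic fibers, the isogeny is multiplication by an integer followed by a cyclic isogeny of degree dividing $p^{2m+r}$.
\end{proof}

\begin{proposition}\label{dependent}
Let $U\subset Y$ be an affine open set and let $w_1=j,w_2,\ldots,w_d$ generate the $R_{\pi}$-algebra $\mathcal O(U)$. Then any two of the functions
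$$Q\mapsto\delta_{\mu}(w_a(Q)),\qquad \mu\in\mathbb M_n^r,\quad 1\leq a\leq d,$$
on the set $\QCL\cap U(R_{\pi})$ satisfy a non-zero polynomial relation over $K_{\pi}$.
\end{proposition}

\begin{proof}
The $w_a$ embed the generic fiber of $U$ as a closed subscheme of $\mathbb A^d_{K_{\pi}}$. Let $U_{\mu}\subset\mathbb A^d_{K_{\pi}}$ be obtained by applying $\phi_{\mu}$ to the coefficients of its equations. Since $j$ has finite fibers, so does the first coordinate $U_{\mu}\rightarrow\mathbb A^1$. Write $x_{\mu,a}$ for the coordinates on $\prod_{\mu\in\mathbb M_n^r}U_{\mu}$, and let $Z$ be the closed subscheme of this product defined by
$$M(x_{0,1},x_{\mu,1})=0,\qquad \mu\in\mathbb M_n^r\setminus\{0\}.$$
As $M$ is monic in its second variable, a value of $x_{0,1}$ leaves finitely many choices for each $x_{\mu,1}$, and hence finitely many geometric points of $Z$. So $\dim Z\leq 1$.

Let $Q\in\QCL\cap U(R_{\pi})$. By Corollary \ref{modeq} the point $(\phi_{\mu}(w_a(Q)))_{\mu,a}$ lies on $Z$. By Lemma \ref{ghost} each $\delta_{\mu}(w_a(Q))$ is the value at this point of a regular function on $Z$ that does not depend on $Q$. Two such functions define a morphism $Z\rightarrow\mathbb A^2_{K_{\pi}}$, and its image is not Zariski dense because $\dim Z\leq 1$.
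\end{proof}

\section{Finiteness}\label{secfin}

\subsection{Restricted power series on curves}

\begin{lemma}\label{fibers}
Let $S$ be a subset of $R_{\pi}^h$ on which any two of the coordinates $z_1,\ldots,z_h$ satisfy a non-zero polynomial relation over $K_{\pi}$. Let $G\in R_{\pi}[z_1,\ldots,z_h]^{\wedge}$. Then the set $\{s\in S\ |\ G(s)=c\}$ is finite for all but finitely many $c\in R_{\pi}$.
\end{lemma}

\begin{proof}
Scale the relations $P_{il}(z_i,z_l)$, $i<l$, so that they have coefficients in $R_{\pi}$ and are non-zero modulo $\pi$. Consider the Noetherian ring
$$B=R_{\pi}[z_1,\ldots,z_h]^{\wedge}/(P_{il}(z_i,z_l)\ |\ i<l).$$
The $k$-algebra $B/\pi B$ is generated by the $z_i$, and any two of them are algebraically dependent in each of its residue fields. So these fields have transcendence degree $\leq 1$, and $\dim B/\pi B\leq 1$. Since $B$ is $\pi$-adically complete, $\pi$ lies in every maximal ideal of $B$. Krull's principal ideal theorem then gives $\dim B\leq 2$. A prime ideal not containing $\pi$ is not maximal, and therefore $\dim B[1/\pi]\leq 1$.

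A prime ideal of the $K_{\pi}$-algebra $B[1/\pi]$ contains $G-c$ for at most one $c$, and there are finitely many minimal primes. So for all but finitely many $c$ the element $G-c$ lies in no minimal prime. For such $c$ the ring $B[1/\pi]/(G-c)$ is Noetherian of dimension $\leq 0$, so it has finitely many maximal ideals. Evaluation at a point $s\in S$ with $G(s)=c$ maps this ring onto $K_{\pi}$. The kernel is a maximal ideal containing all $z_i-s_i$, so it determines $s$. Hence there are finitely many such $s$.
\end{proof}

\subsection{Application to modular parameterizations}\label{secproofs}

\begin{proof}[Proof of Theorem \ref{general}]
By Remark \ref{formal}, Part 1, it is enough to consider the points of $\QCL\cap U(R_{\pi})$, where $U$ is an affine open set on which (\ref{local}) holds. After enlarging and reordering the list of the $w_a$ we may assume that $w_1=j$ and that the $w_a$ generate $\mathcal O(U)$. Then the map
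$$Q\mapsto(\delta_{\mu}(w_a(Q)))_{\mu,a}$$
is injective on $\QCL\cap U(R_{\pi})$, and $f$ is its composition with $G$. By Proposition \ref{dependent} its image $S$ satisfies the hypothesis of Lemma \ref{fibers}, which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{formal}, Parts 2 and 3, the map $f=\psi\circ\Theta$ is a $\delta$-function on $Y$. The cosets of $\Ker(\psi)$ are the non-empty fibers $C=\psi^{-1}(c)$, and $\QCL\cap\Theta^{-1}(C)=\QCL\cap f^{-1}(c)$. Now apply Theorem \ref{general}.
\end{proof}

\begin{remark}
Exceptional values do occur in Theorem \ref{general}. For $n\geq 2$ take $f=\delta_1j-\delta_2j=\pi^{-1}(\phi_1j-\phi_2j)$. Since $\phi_1$ and $\phi_2$ agree on $R$, this function vanishes at the infinitely many canonical lift points, which lie in $Y(R)$.
\end{remark}

\subsection{Uniform bounds}
Bounds for the finite fibers of $p$-adic analytic maps are known in great generality \cite{DvdD88, Li88}. We prove the case we need directly, by a finite generation argument of the kind used in \cite{DvdD88}. We use Strassman's theorem in its classical form \cite[Ch.~4, Thm.~4.1]{Ca86}: a non-zero series $\sum c_lT^l\in R_{\pi}[T]^{\wedge}$ has at most $l_0$ zeros in $R_{\pi}$ if $|c_l|<\max_i|c_i|$ for all $l>l_0$.

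\begin{lemma}\label{unifibers}
In Lemma \ref{fibers} there is an integer $b$ such that all but finitely many of the sets $\{s\in S\ |\ G(s)=c\}$ have at most $b$ elements.
\end{lemma}

\begin{proof}
We may assume $S\neq\emptyset$. Let $B$ be as in the proof of Lemma \ref{fibers}. Since $\dim B/\pi B\leq 1$, Noether normalization gives $t\in B$ such that $B/\pi B$ is finite over the subalgebra generated by $k$ and $t$. View $B$ as an algebra over $\Lambda=R_{\pi}[T]^{\wedge}$ via $T\mapsto t$. By $\pi$-adic completeness, lifts of module generators of $B/\pi B$ generate $B$ as a $\Lambda$-module. Say there are $e$ of them.

For $\alpha\in R_{\pi}$ the $K_{\pi}$-algebra $B[1/\pi]/(t-\alpha)$ has dimension $\leq e$ as a vector space. So $t$ takes each value at most $e$ times on $S$. Also $G$ is a root in $B$ of a monic polynomial $H\in\Lambda[y]$ of degree $e$. Write
$$H=\sum_{l\geq 0}H_l(y)T^l.$$
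The $H_l$ lie in the free $R_{\pi}$-module $W$ of polynomials of degree $\leq e$, they tend to $0$, and $H_0$ is monic.

Let $L\subset W$ be the submodule spanned by the $H_l$. It is finitely generated, and by the theory of elementary divisors $L\cap\pi^vW\subset\pi L$ for large $v$. So there is $l_0$ such that $H_0,\ldots,H_{l_0}$ span $L$ and $H_l\in\pi L$ for all $l>l_0$. If $c\in R_{\pi}$ is not one of the finitely many roots of $H_0$, it follows that
$$|H_l(c)|<\max_{i\leq l_0}|H_i(c)|\qquad\text{for all } l>l_0.$$
By Strassman's theorem $\sum_lH_l(c)T^l$ then has at most $l_0$ zeros in $R_{\pi}$. If $s\in S$ and $G(s)=c$, then $t(s)$ is one of these zeros. So we may take $b=el_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Repeat the proofs in Section \ref{secproofs} with Lemma \ref{unifibers} in place of Lemma \ref{fibers}, and add the bounds obtained for the finitely many open sets $U$. For the last assertion, enlarge $b$ to account for those of the finitely many exceptional fibers that are finite.
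\end{proof}

\end{document}
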